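# The critical density of the threshold frog model on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the threshold frog model on the $d$-ary tree, one particle starts awake at the root, and every other vertex holds a Poisson number of sleeping particles. Awake particles perform simple random walks. The particles at a vertex wake once it has been visited $T$ times, where the thresholds $T$ are i.i.d. Junge, McDonald, Pulla and Reeves asked how the critical density for recurrence grows with $d$, and whether the growth is polynomial, exponential or superexponential when $T=2$. We find the order of growth for every threshold distribution. It is always at least linear and less than quadratic. For almost surely finite thresholds we also find the limit of the critical density divided by $d$. When $T=2$ this limit is $\varphi^3e^{-\varphi}$, where $\varphi$ is the golden ratio.

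## 1. Introduction

We determine how many particles the frog model on a tree needs for recurrence when a single visit may fail to wake a site. The frog model is a standard description of combustion and of the spread of infection [AMP, RS]. In both settings it is natural to require several contacts before a reaction occurs, as in the models of cooperating parasites in [BP].

Let $\mathbb T_d$ be the rooted tree in which each vertex has $d\ge2$ children. One frog is awake at the root $\varnothing$. Every other vertex $v$ has $X_v\sim\operatorname{Poi}(\mu)$ sleeping frogs and a threshold $T_v$ with law $\tau$ on $\{1,2,\ldots\}\cup\{\infty\}$, where $\tau(\infty)<1$. These variables are independent, and $T$ denotes a generic threshold. Awake frogs perform independent simple random walks in discrete time. The frogs at $v$ wake when the total number of visits to $v$ reaches $T_v$.

A realization is *recurrent* if the root receives infinitely many visits, and *transient* otherwise. Set
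$$\mu_c(\tau,d)=\inf\{\mu:\text{the model is recurrent a.s.}\}.$$

The usual frog model is the case $T=1$. With one frog per site, it is recurrent on every integer lattice [TW], while on trees its behavior depends on the degree [HJJ17]. For Poisson configurations, Hoffman, Johnson and Junge [HJJ16] proved that $\mu_c(\delta_1,d)$ lies between constant multiples of $d$ and $d\log d$. Johnson and Junge [JJ] narrowed this to $0.24d\le\mu_c(\delta_1,d)\le2.28d$ for large $d$.

Thresholds were introduced by Junge, McDonald, Pulla and Reeves [JMPR], who proved that $0<\mu_c(\tau,d)<\infty$ for all $\tau$ and $d$. They note that their method gives an upper bound superexponential in $d$, and we know of no later improvement. They pose the problem of describing the growth of $\mu_c(\tau,d)$ as $d\to\infty$. As a concrete case, they ask whether $\mu_c(\delta_2,d)$ is polynomial, exponential or superexponential.

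We solve this problem for every $\tau$. Throughout the paper, $k$ is the smallest integer with $\tau(k)>0$, and
$$L=d^{1-1/k}.$$

**Theorem 1.** *For every $\tau$ there are constants $c,C>0$ such that, for all large $d$,*
$$c\,d\max_{1\le n\le L}n\,\mathbf P[T\ge n]\ \le\ \mu_c(\tau,d)\ \le\ C\,d\max_{1\le n\le L}n\,\mathbf P[T\ge n].$$

The growth is thus linear if $\mathbf ET<\infty$ or $\tau(1)>0$. If $\mathbf P[T\ge n]$ is of order $n^{-\gamma}$ with $0\le\gamma\le1$, then $\mu_c$ is of order $d^{1+(1-\gamma)(1-1/k)}$. For example, thresholds that equal $2$ at 99% of the sites and $\infty$ elsewhere give order $d^{3/2}$. Thresholds that equal $1$ at 1% of the sites and $\infty$ elsewhere give order $d$.

To describe the leading constant, take a Poisson variable independent of $T$ and define
$$g(\lambda)=\mathbf P[\operatorname{Poi}(\lambda)<T],\qquad M(x)=\max_{0\le\lambda\le x}\lambda g(\lambda).\tag{1}$$

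**Theorem 2.** *If $k\ge2$, then*
$$\lim_{d\to\infty}\frac{\mu_c(\tau,d)}d=\sup_{\lambda>0}\lambda g(\lambda)\in(0,\infty].$$
*In particular, $\mu_c(\delta_2,d)/d\to\varphi^3e^{-\varphi}\approx0.840$, where $\varphi=(1+\sqrt5)/2$.*

*Proof of Theorems 1 and 2.* Fix $\varepsilon\in(0,1/2)$ and suppose that $k\ge2$. Propositions 6 and 11 provide constants $0<a\le1\le A$ such that, for large $d$,
$$(1-2\varepsilon)\,d\,M(aL)\le\mu_c(\tau,d)\le(1+2\varepsilon)\,d\,M(AL).$$
Since $L\to\infty$, the limit in Theorem 2 follows. When $T=2$, the function $\lambda g(\lambda)=\lambda(1+\lambda)e^{-\lambda}$ is largest at $\lambda=\varphi$.

Since $g$ is nonincreasing, $M(AL)\le AM(L)$ and $M(aL)\ge aM(L)$. Lemma 16 in the Appendix then gives Theorem 1 for $k\geq2$.

If $k=1$, the upper bound is proved in the same way. For the lower bound, [HJJ16, Section 3] shows that the usual frog model is a.s. transient when $\mu<(d-1)^2/(4d)$, and thresholds can only reduce the set of frogs that wake. ∎

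When $k=1$ and $T$ is a.s. finite, the limit also exists, but its formula involves a branching process. We give it in Theorem 15.

The function $\lambda g(\lambda)$ has a simple explanation. Suppose that a woken vertex is visited about $\lambda d$ times. Each child then receives about $\operatorname{Poi}(\lambda)$ frogs. A fraction $1-g(\lambda)$ of the children wake, and each of these returns about $\lambda$ frogs. Equilibrium requires $\lambda d=\mu+\lambda d(1-g(\lambda))$, or $\mu/d=\lambda g(\lambda)$.

This reasoning fails when $\lambda$ reaches the scale $L$. Among $L$ frogs passing through a sleeping vertex, some $k$ have a good chance of stepping to the same child. This starts a cascade below the vertex, whose own threshold then no longer matters.

### Further questions

For $k\geq 2$, our two bounds agree to first order whenever $M$ is slowly varying. Otherwise the constant should depend on the cascade just described.

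**Open question 3.** If $\tau(\infty)>0$, does $\mu_c(\tau,d)/d^{2-1/k}$ converge, and to what?

The model can also be defined by counting distinct visitors in place of visits. A single frog may then be unable to start the process, so let the root begin with $\operatorname{Poi}(\mu)$ awake frogs.

**Open question 4.** In this variant, at what density do infinitely many frogs wake with positive probability?

Our proofs use the fact that the timing of visits is irrelevant. An ignition temperature would be better modeled by a rule that depends on timing.

**Open question 5.** Is there a recurrent phase if a site wakes only when two awake frogs occupy it simultaneously?

## 2. Recurrence

We will often use the Chernoff bounds. If $Y$ is Poisson or is a sum of independent $[0,1]$-valued variables, then for $x>0$,
$$\mathbf P[Y\ge \mathbf EY+x]\le \exp\Big(-\frac{x^2}{2(\mathbf EY+x)}\Big),\qquad \mathbf P[Y\le \mathbf EY-x]\le \exp\Big(-\frac{x^2}{2\mathbf EY}\Big).\tag{2}$$

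Here is the plan. Put
$$m=\mu(d-1)/d^2.$$
In Section 2.1 we restrict the model to obtain a self-similar process with two associated random variables. The variable $K\in[m,\infty]$ is the Poisson intensity of frogs that a woken vertex eventually sends to each child. The variable $H(s)$ is the same quantity for a sleeping vertex that receives $\operatorname{Poi}(s)$ frogs from its parent. Write
$$\eta(h)=\mathbf P[K<h],\qquad q(s)=\mathbf P[H(s)<s].$$
Lemma 7 shows that
$$\text{if }\mathbf P[K=\infty]>0,\text{ then the model is recurrent a.s.}\tag{3}$$

We then improve a lower bound on $K$ repeatedly. At first the improvements are additive. Lemma 8 shows that for $h>0$ and $0<\Delta<m$,
$$\eta(h+\Delta)\le\eta(h)+\mathbf P\Big[\operatorname{Bin}(d,q(h))>\frac{d(m-\Delta)}h\Big],\qquad q(h)\le g(h)+\eta(h).\tag{4}$$
Past the scale $L$, we can double the bound at each step. In Section 2.3 we find $A=A(\tau)\ge1$ such that
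$$\text{if } d\ge16,\quad 3m\ge\max\{1,Lg(L)\}\quad\text{and}\quad\eta(AL)\le\tfrac14,\quad\text{then }\mathbf P[K=\infty]\ge\tfrac12.\tag{5}$$

These three statements give the upper bounds in our theorems.

**Proposition 6.** *Fix $\tau$ and $\varepsilon\in(0,1)$. For all large $d$, the model is recurrent a.s. whenever $\mu\ge(1+2\varepsilon)dM(AL)$.*

*Proof.* For large $d$ we have $m\ge(1+\varepsilon)M(AL)$. In particular, $m\ge g(1)>1/3$ and $m\ge Lg(L)$. By (3) and (5), it is enough to show that $\eta(AL)\le1/d$.

Let $\Delta=\varepsilon m/8$, so that $M(AL)\le m-4\Delta$. Suppose that $h\le AL$ and $\eta(h)\le1/d$. For large $d$, the second part of (4) gives
$$hq(h)\le M(AL)+Ad^{-1/k}\le m-3\Delta.$$
By (2) and the first part of (4),
$$\eta(h+\Delta)-\eta(h)\le\exp\Big(-\frac{2\Delta^2d}{mh}\Big)\le\exp\Big(-\frac{\varepsilon^2d^{1/k}}{96A}\Big).$$
Starting from $\eta(m)=0$, we pass $AL$ in at most $1+24AL/\varepsilon$ steps. For large $d$ the errors sum to less than $1/d$, so the assumption on $\eta$ holds at every step. ∎

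### 2.1. The ray model

Let $|v|$ be the depth of $v$, let $\bar v$ be its parent, and let $\mathbb T(v)$ be the subtree rooted at $v$. A *ray from $v$* is an infinite path that starts at $v$ and moves away from the root. A *uniform* ray chooses each step independently and uniformly among the children.

Assign every frog its trajectory in advance. Its *apex* is the vertex of the trajectory closest to the root. A walk from a nonroot vertex hits the parent of that vertex with probability $1/d$. Hence a frog starting at $x\in\mathbb T(z)$ has apex $z\ne\varnothing$ with probability $(1-1/d)d^{|z|-|x|}$.

Such a frog escapes to infinity in $\mathbb T(z)$, and so visits every vertex of a ray from $z$. By symmetry this ray is uniform. By Poisson thinning, the frogs at $x$ with apex $z$ therefore supply
$$\operatorname{Poi}\big(d\cdot m\,d^{|z|-|x|}\big)\text{ independent uniform rays from }z.\tag{6}$$
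These families are independent for different pairs $(x,z)$. They are also independent of the frogs with apex $\varnothing$.

It is convenient to store rays at their apexes. Independently for each vertex $z$, let $\Xi_z$ be a Poisson process of rate $d$ on $[0,\infty)$ in which each point labels an independent uniform ray from $z$. Let $\Xi_z[s]$ be the family of rays with labels less than $s$. Let $N_x(s)\sim\operatorname{Poi}(s)$ count the rays of $\Xi_{\bar x}[s]$ that contain $x$.

For a set $S$ of vertices, define its *weight at $z$* by
$$w_z(S)=m\sum_{x\in S\cap\mathbb T(z)}d^{|z|-|x|}=m\mathbf 1\{z\in S\}+\frac1d\sum_{u:\,\bar u=z}w_u(S).\tag{7}$$

Fix $v\ne\varnothing$, a finite family $\Gamma$ of rays, and a set $S\subseteq\mathbb T(v)$. A ray is *available* if it belongs to $\Gamma$ or to $\Xi_z[w_z(S)]$ for some $z\in\mathbb T(v)$. We call $S$ *closed for $\Gamma$* if it contains every $x\in\mathbb T(v)$ with $T_x<\infty$ that lies on at least $T_x$ available rays. Intersections of closed sets are closed, so we can make the following definitions.

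- $K_v$ is the weight at $v$ of the smallest set that contains $v$ and is closed for the empty family.
- $H_v(s)$ is the weight at $v$ of the smallest subset of $\mathbb T(v)$ that is closed for $\Xi_{\bar v}[s]$.

Their laws do not depend on $v$, and these are the laws of $K$ and $H(s)$. The variable $K_v$ depends only on the processes $\Xi_z$ with $z\in\mathbb T(v)$ and on the thresholds strictly below $v$. The variable $H_v(s)$ also depends on $T_v$ and on the rays of $\Xi_{\bar v}$ through $v$. In particular, the variables belonging to different siblings are independent.

Minimality gives two facts that we use throughout. Let $S\subseteq\mathbb T(v)$ be closed, and let $x\in\mathbb T(v)$.

- **(F1)** If $x\in S$, then $w_x(S)\ge K_x$.
- **(F2)** If $x\ne v$ and $w_{\bar x}(S)\ge s$, then $w_x(S)\ge H_x(s)$. If also $N_x(s)\ge T_x$, then $x\in S$.

**Lemma 7.** *Statement (3) holds.*

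*Proof.* Fix $v\ne\varnothing$ and a sequence in which each vertex of $\mathbb T(v)$ appears infinitely often. We grow a set from $\{v\}$ by going through the sequence. A vertex $x$ is added if it lies on at least $T_x$ rays of frogs that start in the current set and have apex in $\mathbb T(v)$. Call the resulting set $S_v$. Distinct rays through $x$ give distinct visits to $x$. Thus, if $v$ wakes in the frog model, then so does every vertex of $S_v$.

Running the same procedure with the rays $\Xi_z[w_z(S)]$, where $S$ is the current set, produces the closed set defining $K_v$. Adding $x$ increases $w_z$ by $md^{|z|-|x|}$ for each $z$ on the path from $v$ to $x$. So in both procedures, adding $x$ reveals fresh independent rays with law (6). It follows that $w_v(S_v)$ has the law of $K$.

Now consider the initial frog. On first reaching depth $2n$, it has probability at least $(d+1)^{-4k}$, given its past, of immediately making $k$ round trips to each of two children. Almost surely, then, it visits both members of infinitely many sibling pairs at least $k$ times. Among these vertices are infinitely many with pairwise disjoint subtrees. Indeed, an infinite set of vertices contains either such a family or an infinite chain, and in the second case we can take the siblings of the chain.

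Condition on the path of the initial frog. For $v$ in this family, the events $\{T_v=k,\ w_v(S_v)=\infty\}$ are independent and have the same positive probability. Almost surely one of them occurs. The corresponding set $S_v$ then wakes, and $\sum_{x\in S_v}d^{-|x|}=\infty$.

So far we have not examined the sleeping frogs with apex $\varnothing$. Their numbers at the vertices $x$ are independent $\operatorname{Poi}(\mu d^{-|x|})$ variables. Hence infinitely many of them start in $S_v$, and all of these visit the root. ∎

### 2.2. The additive step

**Lemma 8.** *Both inequalities in (4) hold.*

*Proof.* Let $Y\sim\operatorname{Bin}(d,q(h))$ count the children $u$ of $v$ with $H_u(h)<h$. If $K_v\ge h$, then (7) and (F2) give $K_v\ge m+h-hY/d$. Thus $h\le K_v<h+\Delta$ forces $Y>d(m-\Delta)/h$, which proves the first inequality.

If $N_v(h)\ge T_v$, then $v$ belongs to the closed set defining $H_v(h)$, and $H_v(h)\ge K_v$ by (F1). This proves the second. ∎

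### 2.3. The doubling step

Let $\beta=\tau(k)/(4e\,k!)$. In this subsection, $C$ denotes a constant that depends only on $\tau$ and may change from line to line. We first show that if $q(s)$ is small, then many levels contribute to $K$.

**Lemma 9.** *If $h\ge m$ and $1\le s\le h$, then*
$$\eta(2h)\le\eta(h)+\frac{2h\,q(s)}{\beta^2m}+\frac{m^2}{dh^2}.$$

*Proof.* Let $n=\lceil h/(\beta m)\rceil\le2h/(\beta m)$. Give mass $d^{-r}$ to each vertex $r$ levels below $v$, for $1\le r\le n$. Let $Z$ be the total mass of the vertices $x$ with $N_x(s)\ge T_x$. Let $Z'$ be the total mass of the vertices $x$ such that $H_y(s)<s$ for some $y$ strictly between $v$ and $x$.

If $K_v\ge h$, then applying (F2) along the paths from $v$ shows that $K_v\ge m(Z-Z')$.

The events $\{N_x(s)\ge T_x\}$ are independent, and each has probability at least $4\beta$. Therefore $\mathbf EZ\ge4\beta n$ and $\operatorname{Var}Z\le\frac14\sum_{r\ge1}d^{-r}\le1/d$. A union bound gives $\mathbf EZ'\le n^2q(s)$. By the inequalities of Chebyshev and Markov,
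$$\mathbf P[Z<3\beta n]\le\frac{m^2}{dh^2},\qquad\mathbf P[Z'>\beta n]\le\frac{2h\,q(s)}{\beta^2m}.$$
Outside these events, $m(Z-Z')\ge2\beta mn\ge2h$. ∎

The next lemma makes the cascade from the introduction precise.

**Lemma 10.** *Suppose that $3m\ge\max\{1,Lg(L)\}$, that $h\ge4\cdot3^kL/\beta$, and that $\eta(h)\le1/2$. Then $q(s)\le CmL/h^2$ for some $s\in[1,h]$.*

*Proof.* Call $x$ *strong* if $T_x=k$ and $K_x\ge h$. Vertices on a given level are strong independently, each with probability at least $\tau(k)/2$. If $x$ receives an independent $\operatorname{Poi}(y)$ number of rays, with $y\le1$, then
$$\mathbf P[x\text{ is strong and receives at least }k\text{ rays}]\ge2\beta y^k.\tag{8}$$

*Case 1: $h>d^4$.* Let $r$ be the largest integer with $d^{2r}\le h$, and put $s=d^r\ge h^{1/4}$. Each of the $s$ vertices $r$ levels below $v$ receives an independent $\operatorname{Poi}(1)$ number of rays from $\Xi_{\bar v}[s]$. If one of them is strong and receives at least $k$, then $H_v(s)\ge hd^{-r}\ge s$ by (F1). Hence
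$$q(s)\le\exp(-2\beta h^{1/4})\le Ch^{-2}.$$
This suffices, since $mL\ge1/3$.

*Case 2: $h\le d^4$.* Put $s=\beta3^{-k}h\ge4L$ and $y_j=2^{-j}/3$. Let $J\ge0$ be the smallest index with $y_J\le s/(2d)$.

For $j<J$, let $E_j$ be the event that at least $\beta dy_j^k$ children of $v$ are strong and lie on at least $k$ rays of $\Xi_v[y_j]$. Define $E_J$ in the same way, but using the rays of $\Xi_{\bar v}$ with labels in $[s/2,s)$. Each child lies on $\operatorname{Poi}(s/(2d))$ of these. By (2) and (8),
$$\mathbf P[E_j^c]\le\exp(-\beta dy_j^k/4),\qquad0\le j\le J.$$

On $E_J$, (7) and (F1) give $H_v(s)\ge\beta hy_J^k$. Similarly, on $E_j$ with $j<J$,
$$H_v(s)\ge y_j\quad\Longrightarrow\quad H_v(s)\ge\beta hy_j^k.\tag{9}$$
Note that $\beta hy_0^k=s$ and $\mathbf P[E_0^c]\le Cd^{-8}\le Ch^{-2}$. This finishes the proof if $J=0$.

If $J\ge1$, then $y_J>s/(4d)$. For $j\le J$ we get
$$dy_j^k\ge\Big(\frac{2^{J-j}s}{4L}\Big)^k\ge\frac{2^{J-j}s}{4L},\qquad\beta hy_j^{k-1}\ge4\cdot3^k\Big(\frac s{4L}\Big)^k\ge2.$$
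The second bound says that $\beta hy_j^k\ge y_{j-1}$. By (9), the events $E_J,\ldots,E_1$ together imply $H_v(s)\ge y_0$.

The event $\{N_v(s/2)\ge T_v\}$ also implies $H_v(s)\ge y_0$, because $m\ge1/3$, and it is independent of the events $E_j$. In either case, $E_0$ then gives $H_v(s)\ge s$. Using $e^{-x}\le x^{-2}$, we conclude that
$$q(s)\le Ch^{-2}+g(s/2)\sum_{i\ge0}\exp\Big(-\frac{\beta2^is}{16L}\Big)\le Ch^{-2}+Cg(L)\frac{L^2}{h^2}\le\frac{CmL}{h^2}.\qquad∎$$

*Proof of (5).* Take $A\ge4\cdot3^k/\beta$ and put $h_j=2^j\max\{m,AL\}$. Then $\eta(h_0)\le1/4$. As long as $\eta(h_j)\le1/2$, Lemmas 9 and 10 give
$$\eta(h_{j+1})\le\eta(h_j)+\frac C{2^jA}+\frac1{4^jd}.$$
If $A$ is large enough and $d\ge16$, these errors sum to at most $1/4$. Hence $\eta(h_j)\le1/2$ for all $j$. ∎

### 2.4. Comparison to earlier recurrence proofs

The strategy of passing to a self-similar process and raising a Poisson lower bound by a fixed amount is due to Hoffman, Johnson and Junge [HJJ16]. It is also used in [JJ] and [JMPR]. The idea behind Lemma 9, that reliable activation across one edge produces many activated levels, appears in the work of Michelen and Rosenberg [MR].

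The restricted process of [JMPR] lets a site wake only if its first visitor meets the threshold alone. For $T=2$ this has probability of order $1/d$. The ray model keeps the self-similarity while letting different frogs meet a threshold together. We also allow each step to fail with a small probability, in place of requiring exact domination of a Poisson law. These two changes give the sharp constant, and Lemma 10 gives the cutoff at $L$.

## 3. Transience

We bound the number of departures from a vertex in terms of the number of frogs that enter it from its parent. We then show that suitable estimates on this bound pass from children to parent. Because of the thresholds, we must also show that an ignition deep in the tree is unlikely to climb back up.

**Proposition 11.** *Suppose that $k\ge2$, and fix $\varepsilon\in(0,1/2)$. There is $a\in(0,1)$ such that, for all large $d$, the model is transient a.s. whenever $\mu\le(1-2\varepsilon)dM(aL)$.*

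### 3.1. A recursive upper bound

We generate the walks from instructions stored at the vertices, as in [DF], and embed the instructions in Poisson processes, as in Rubin's construction [D].

For each $u\neq\varnothing$, let $D_u$ and $U_u$ be independent Poisson counting processes of rate one. Successive frogs leaving $v$ use the successive points of the superposition of $U_v$ and the processes $D_u$ with $\bar u=v$. A point of $U_v$ sends the frog up to $\bar v$, and a point of $D_u$ sends it down to $u$. The root uses only the processes $D_u$. Simultaneous jumps are handled one at a time in a fixed order. This produces independent simple random walks. The *clock* of $v$ is the location of the last point it has used, and is initially $0$.

Fix a cutoff $r$. We define functions $\ell_v$ on the nonnegative integers, starting from $\ell_v\equiv0$ for $|v|=r$. For $|v|<r$, with all sums taken over the children $u$ of $v$, set
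$$R_u(n)=U_u(\ell_u(n)),\qquad I_v(n,t)=n+\sum_uR_u(D_u(t)),$$
$$\ell_v(n)=\inf\Big\{t\ge0:\ \sum_uD_u(t)\ge I_v(n,t)+X_v\mathbf 1\{I_v(n,t)\ge T_v\}\Big\}.\tag{10}$$
For this definition only, the root gets independent copies of $X_v$, $T_v$ and $U_v$. We write $\ell_v(x)=\ell_v(\lfloor x\rfloor)$ for real $x$.

The infimum in (10) is attained when finite, $\ell_v$ is nondecreasing, and $\ell_v(0)=0$. Moreover, $\ell_u$, $U_u$ and $D_u$ are independent, and these triples are i.i.d. among siblings.

The following is a version of the least action principle for sandpiles [FLP].

**Lemma 12.** *Up to time $r$, if at most $n$ jumps have been made from $\bar v$ to $v$, then the clock of $v$ is at most $\ell_v(n)$. For the root, this holds with $n=1$.*

*Proof.* Consider the first jump that violates the claim. It leaves some $v$ with $|v|<r$ and uses a point beyond $t=\ell_v(n)$. Before this jump, each child $u$ has been entered from $v$ at most $D_u(t)$ times. It has therefore sent back at most $R_u(D_u(t))$ frogs.

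So $v$ has had at most $I_v(n,t)$ arrivals. The number of its departures, including the present one, is at most the right side of the inequality in (10). But the present departure comes after at least $\sum_uD_u(t)$ others, a contradiction. ∎

### 3.2. Large inputs

Fix $\varepsilon,\alpha\in(0,1)$. Let $B$ and $\lambda$, which may depend on $d$, satisfy
$$\tfrac1{10}\le B\le\lambda\le d^{1-\alpha},\qquad\mu\le(1-\varepsilon)dB.\tag{11}$$
Put $\theta=d^{\alpha/2}$ and $t_j=4^j\lambda$. Let $N\sim\operatorname{Poi}(\lambda)$ be independent of everything else. We consider a tail condition and a mean condition on a vertex $v$:

- **(T)** $\mathbf P[\ell_v(\theta t_j)>t_j]\le d^{-3(j+1)}$ for all $j\ge0$.
- **(M)** $\mathbf E(\lambda-\ell_v(N))^+\ge B$.

Both hold at depth $r$. Furthermore,
$$\text{if the root satisfies (T) for every cutoff } r,\text{ then the model is transient a.s.}\tag{12}$$
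To see this, take any $j$ with $\theta t_j\ge1$. By Lemma 12, the probability of more than $\sum_{|u|=1}D_u(t_j)$ departures from the root by time $r$ is at most $d^{-3(j+1)}$. Now let $r\to\infty$ and then $j\to\infty$.

**Lemma 13.** *Assume (11), and let $d$ be large in terms of $\varepsilon$ and $\alpha$. If the children of $v$ satisfy (T) and (M), then $v$ satisfies (T).*

*Proof.* Fix $j$. Put $t=t_j$, $i=\max\{j-1,0\}$ and $Z_u=\ell_u(D_u(t))$. By (10), we have $\ell_v(\theta t)\le t$ whenever
$$\sum_uD_u(t)\ge\theta t+X_v+\sum_uU_u(Z_u).\tag{13}$$

We first exclude three events.

1. Some child has $D_u(t)>\theta t/4$. By (2), this has probability at most $de^{-\theta t/32}$.
2. Some child has $\ell_u(\theta t_{j+1})>t_{j+1}$. This has probability at most $d^{-2}d^{-3(j+1)}$.
3. At least four children have $\ell_u(\theta t_i)>t_i$. This has probability at most $d^4d^{-12(i+1)}\le d^{-2}d^{-3(j+1)}$.

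Outside these events, every $Z_u$ is at most $4t$, and all but three are at most $t_i$. Therefore $\sum_uZ_u\le\sum_u\min\{Z_u,t_i\}+12t$.

Let $G=\varepsilon dB4^j/2$. We claim that
$$\mu+\sum_uZ_u\le dt-G+12t,\tag{14}$$
after excluding one further event if $j=0$. For $j\ge1$, this follows from $\mu\le dt/4$, $t_i=t/4$ and $G\le dt/2$.

For $j=0$, the variables $(\lambda-Z_u)^+/\lambda$ are independent and lie in $[0,1]$. By (M), they have mean at least $B/\lambda$. By (2),
$$\sum_u\min\{Z_u,\lambda\}\le d\lambda-(1-\varepsilon/2)dB$$
except with probability $\exp(-\varepsilon^2dB/(8\lambda))$. Together with (11), this gives (14).

The left side of (13) is $\operatorname{Poi}(dt)$. Given all the $\ell_u$ and $D_u$, the variable $X_v+\sum_uU_u(Z_u)$ is Poisson with mean $\mu+\sum_uZ_u$. Since $G/t\ge\varepsilon d^\alpha/20$, we have $(\theta+12)t\le G/3$ for large $d$. Thus, under (14), inequality (13) can fail only if the first Poisson variable falls $G/3$ below its mean or the second rises $G/3$ above its mean. By (2), this has probability at most $2\exp(-G^2/(18dt))$.

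Finally, $dB/\lambda\ge d^\alpha/10$ and $G^2/(dt)\ge\varepsilon^2d^\alpha4^j/400$. So for some $c=c(\varepsilon)>0$, the total probability that (13) fails is at most
$$2d^{-2}d^{-3(j+1)}+4d\exp(-c\,\theta4^j).$$
For large $d$, this is at most $d^{-3(j+1)}$ for all $j$ simultaneously. ∎

### 3.3. Small inputs

Now suppose that $k\ge2$ and $\varepsilon<1/2$. Let $a>0$ be small, and take $d$ large enough that $aL\ge1$. Choose $\lambda\le aL$ with $\lambda g(\lambda)=M(aL)$, and set
$$B=(1-\varepsilon)\lambda g(\lambda),\qquad\alpha=1/k,\qquad\rho=a/\lambda.$$
Since $\lambda g(\lambda)\ge g(1)>1/3$, we have $1/L\le\rho\le3a$. Condition (11) holds whenever $\mu\le(1-2\varepsilon)dM(aL)$, which we now assume.

Let $\kappa=1$ if $k=2$, and let $\kappa=2$ if $k\ge3$. Our last condition says that small inputs rarely produce any output:

- **(S)** $\mathbf P[R_v(1)\ge\kappa]\le\rho$, $\quad\mathbf P[R_v(1)\ge1]\le2\rho$, $\quad$and$\quad\mathbf P[R_v(k-1)\ge1]\le3k\rho$.

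**Lemma 14.** *Let $a$ be small in terms of $k$ and $\varepsilon$, and let $d$ be large in terms of $k$, $\varepsilon$ and $a$. If the children of $v$ satisfy (T), (M) and (S), then so does $v$.*

*Proof.* Lemma 13 gives (T).

Let $\sigma_n$ be the $n$th point of $\sum_uD_u$, with $\sigma_0=0$. These points belong to independent uniformly chosen children, and
$$\mathbf P[U_v(\sigma_n)\ge1]\le\mathbf E\sigma_n=n/d.$$
Say that a child $u$ *responds by $\sigma_n$* if $R_u(D_u(\sigma_n))\ge1$. By (10),
$$\text{if }n<T_v\text{ and no child responds by }\sigma_n,\text{ then }\ell_v(n)\le\sigma_n.\tag{15}$$
Let $b(n)$ be the probability that some child responds by $\sigma_n$. Splitting according to whether some child receives at least $k$ of the first $n$ points, we obtain from (S) that
$$b(n)\le3k\rho n+\binom nkd^{1-k}.\tag{16}$$

*Proof of (M).* By (16), $\mathbf Eb(N)\le3ka+a^k$. Both $\mathbf P[T>n]$ and $1-b(n)$ are nonincreasing in $n$, so they are nonnegatively correlated when evaluated at $N$. Thus (15) gives
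$$\mathbf E(\lambda-\ell_v(N))^+\ge\lambda g(\lambda)(1-3ka-a^k)-\lambda/d\ge B.$$

*The third inequality in (S).* Apply (15) with $n=k-1$. For $R_v(k-1)$ to be positive, either $U_v(\sigma_{k-1})\ge1$, or two of the first $k-1$ points belong to the same child, or a child responds to a single point. The total probability is at most $(k+k^2)/d+2k\rho$. This is at most $3k\rho$, since $\rho d\ge d^{1/k}$.

*The second inequality in (S).* Let $u$ be the child that receives the first point, and put $Y=R_u(1)$. If $Y=0$, then $\ell_v(1)\le\sigma_1$. If $k\ge3$ and $Y=1$, and the second point belongs to a different child $u'$ with $R_{u'}(1)=0$, then $\ell_v(1)\le\sigma_2$. Hence
$$\mathbf P[Y<\kappa,\ \ell_v(1)>\sigma_\kappa]\le2\rho(2\rho+1/d)\le6\rho^2.\tag{17}$$
It follows that $\mathbf P[R_v(1)\ge1]\le\rho+6\rho^2+2/d\le2\rho$.

*The first inequality in (S).* The probability that $U_v(\sigma_\kappa)\ge\kappa$ is at most $1/d$ if $k=2$, and at most $\mathbf E\sigma_2^2/2=3/d^2$ if $k\ge3$. In both cases it is at most $L^{-2}\le\rho^2$. With (17), this gives
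$$\mathbf P[Y<\kappa,\ R_v(1)\ge\kappa]\le7\rho^2.\tag{18}$$

It remains to show that $v$ has a sufficient chance of stopping a response from $u$. We claim that for an absolute constant $c_0\in(0,1/3)$,
$$\mathbf P[Y\ge\kappa,\ R_v(1)\ge1]\le(1-c_0/\lambda)\rho+d^{-3}.\tag{19}$$
Given this, (18) and (19) bound $\mathbf P[R_v(1)\ge\kappa]$ by $\rho-(c_0/a)\rho^2+8\rho^2$. This is at most $\rho$ when $a\le c_0/8$.

To prove (19), we find an event $F$ that is independent of $\{Y\ge\kappa\}$ and has probability at least $c_0/\lambda$. On $F$ we will have $R_v(1)=0$, apart from an event of probability at most $d^{-3}$. Let $\lambda_0$ be the absolute constant from Lemma 17.

If $\lambda\le\lambda_0$, take $F=\{U_v(\lambda)=0\}$. Its probability is $e^{-\lambda}$, which is at least $c_0/\lambda$ on $[1/3,\lambda_0]$ for small $c_0$. On $F$ we have $R_v(1)=0$ unless $\ell_v(1)>\lambda$. By (T) for $v$, this exception has probability at most $d^{-3}$.

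If $\lambda>\lambda_0$, let $n=\lfloor2\lambda\rfloor$. Let $\zeta$ be the $\kappa$th point of $U_u$, so that $\{Y\ge\kappa\}=\{\zeta\le\ell_u(1)\}$. The variable $N'=U_u(\zeta+\lambda)-\kappa$ is $\operatorname{Poi}(\lambda)$ and is independent of $(\zeta,\ell_u)$. Let $F$ be the intersection of the two independent events
$$\{N'+3\le n,\ N'+3<T_v\}\quad\text{and}\quad\{U_v(\sigma_n)=0,\text{ and no child other than }u\text{ responds by }\sigma_n\}.$$
Then $F$ is independent of $\{Y\ge\kappa\}$. By Lemma 17 and (16),
$$\mathbf P[F]\ge\frac{1-n/d-6ka-(2a)^k}{100\lambda}\ge\frac1{200\lambda}.$$

By (T) for $u$, we have $\ell_u(n)\le\lambda$ except with probability $d^{-3}$. When this and $F$ both hold, $R_u(n)\le U_u(\lambda)\le N'+2$. Consequently,
$$I_v(1,\sigma_{N'+3})\le N'+3<T_v.$$
Thus $\ell_v(1)\le\sigma_{N'+3}\le\sigma_n$, and $R_v(1)=0$. This proves (19). ∎

*Proof of Proposition 11.* Conditions (T), (M) and (S) hold at depth $r$. By Lemma 14 they hold at the root, whatever the value of $r$. Now apply (12). ∎

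## 4. Thresholds that can equal one

When $k=1$, a single frog passing through a sleeping vertex may wake a child. That child returns frogs, which may wake further children. All the resulting visits count toward the threshold of the vertex.

To account for this, consider a Galton–Watson process in which an individual has $\operatorname{Poi}(\lambda)$ children with probability $p$, and no children otherwise. Let $W_n(\lambda,p)$ be its total population, ancestors included, when it starts from $n$ individuals. Taking $T$, $N\sim\operatorname{Poi}(\lambda)$ and the branching to be independent, define
$$\Phi_\lambda(p)=\mathbf P[W_1(\lambda,p)\ge T],\qquad p_\lambda=\min\{p\in[0,1]:\Phi_\lambda(p)\le p\},$$
$$g^*(\lambda)=\mathbf P[W_N(\lambda,p_\lambda)<T].$$
For a.s. finite $T$, the probabilities $\mathbf P[W_n(\lambda,p)\ge T]$ are continuous and nondecreasing in $\lambda$ and $p$. In particular, $p_\lambda$ is the smallest fixed point of $\Phi_\lambda$.

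**Theorem 15.** *If $k=1$ and $T<\infty$ a.s., then $\mu_c(\tau,d)/d\to c^*:=\sup_{\lambda>0}\lambda g^*(\lambda)$.*

*Proof.* Note that $c^*\ge g^*(1)\ge1/e$. Throughout the proof, let $t=\lfloor d^{1/4}\rfloor$.

*Upper bound.* We may assume that $c^*<\infty$. Fix $m>c^*$ and let $d\to\infty$ with $\mu=md^2/(d-1)$. We claim that for each fixed $h>0$,
$$\eta(h)\to0\quad\Longrightarrow\quad\limsup q(h)\le g^*(h).\tag{20}$$
Assume this, and let $\Delta=(m-c^*)/2$. Then $g^*(h)<(m-\Delta)/h$. By (4) and the law of large numbers, $\eta(h)\to0$ implies $\eta(h+\Delta)\to0$. Starting from $\eta(m)=0$, we obtain $\eta(A)\to0$ in finitely many steps. Since $L=1$, recurrence for large $d$ follows from (3) and (5).

To prove (20), let $S$ be the smallest subset of $\mathbb T(v)$ that is closed for $n$ independent uniform rays from $v$. Let $\pi_d$ be the probability that $w_v(S)\ge h$ when $n=1$.

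Examine the available rays from $v$ one at a time. Call a ray through the child $u$ a *success* if the smallest subset of $\mathbb T(u)$ closed for that ray has weight at least $h$ at $u$. Until a child is repeated, successes occur independently with probability $\pi_d$. After $j$ successes we know that $w_v(S)\ge jh/d$. The $j$th success therefore supplies the $\operatorname{Poi}(h)$ fresh rays of $\Xi_v$ with labels in $[(j-1)h/d,\,jh/d)$.

Until a repeat, these rays form the Galton–Watson process with parameters $(h,\pi_d)$, and all of them contain $v$. A repeat occurs among the first $t$ rays with probability at most $t^2/d$. If $v\in S$, then $w_v(S)\ge K_v$. Hence
$$\mathbf P[w_v(S)\ge h]\ge\mathbf P[W_n(h,\pi_d)\ge T]-\mathbf P[T>t]-t^2/d-\eta(h).$$
Taking $n=1$ shows that each limit point $\pi$ of $(\pi_d)$ satisfies $\Phi_h(\pi)\le\pi$, so $\pi\ge p_h$. Averaging over $n\sim\operatorname{Poi}(h)$ then gives (20).

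*Lower bound.* Fix $\varepsilon\in(0,1/2)$ and $0<\lambda<\lambda'$ such that $B=(1-\varepsilon)\lambda g^*(\lambda')\ge1/10$. We show that for large $d$ the model is transient whenever $\mu\le(1-\varepsilon)dB$. This suffices, because $(1-\varepsilon)B$ can be made to approach $c^*$. Condition (11) holds with $\alpha=1/2$.

Let $p=p_{\lambda'}\ge\tau(1)>0$. If $T=1$ a.s., then $p=1$. Otherwise $\Phi_\lambda(p)<\Phi_{\lambda'}(p)=p$. The inequality is strict because, in the monotone coupling, the ancestor can have no children under $\lambda$ and arbitrarily many under $\lambda'$.

We replace (S) by the condition

- **(S′)** $\mathbf P[\ell_v(1)>d^{-1/2}]\le p$.

Suppose that the children of $v$ satisfy (T), (M) and (S′). Lemma 13 gives (T) for $v$. For each child $u$, except with probability $d^{-3}+d^{-1/2}$,
$$R_u(1)\le\mathbf 1\{\ell_u(1)>d^{-1/2}\}\,U_u(\lambda).$$
The right side is stochastically dominated by the offspring law with parameters $(\lambda,p)$.

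The first $t$ points of $\sum_uD_u$ belong to distinct children except with probability $t^2/d$. We can therefore construct i.i.d. variables $\xi_i$ with this offspring law, independent of $T_v$, such that with probability $1-o(1)$,
$$I_v(n,\sigma_j)\le n+\xi_1+\cdots+\xi_j\qquad\text{for all }n\text{ and all }j\le t.$$
The first $j$ with $n+\xi_1+\cdots+\xi_j=j$ has the law of $W_n(\lambda,p)$. If this $j$ is at most $t$ and less than $T_v$, then the displayed bound gives $\ell_v(n)\le\sigma_t$. Both $\mathbf P[T>t]$ and $\mathbf P[\sigma_t>d^{-1/2}]$ tend to zero. Thus, uniformly in $n$, $v$ and the cutoff,
$$\mathbf P[\ell_v(n)\le d^{-1/2}]\ge\mathbf P[W_n(\lambda,p)<T]-o(1).$$

Taking $n=1$ gives (S′) for $v$ when $d$ is large. Averaging over $n\sim\operatorname{Poi}(\lambda)$ gives
$$\mathbf E(\lambda-\ell_v(N))^+\ge\lambda g^*(\lambda')-o(1)\ge B,$$
which is (M). All three conditions hold at depth $r$, and hence at the root. Transience follows from (12). ∎

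## Appendix

**Lemma 16.** *For $x\ge1$, let $M'(x)=\max_{1\le n\le x}n\mathbf P[T\ge n]$. Then $M'(x)/4\le M(x)\le3M'(x)$.*

*Proof.* Markov's inequality gives $g(n/2)\ge\mathbf P[T\ge n]/2$, which proves the lower bound. For the upper bound, note that $n\mathbf P[T\ge n]\le(1+n/\lfloor x\rfloor)M'(x)$ for every $n\geq1$. So for $\lambda\le x$,
$$\lambda g(\lambda)=\sum_{n\ge1}\mathbf P[\operatorname{Poi}(\lambda)=n]\;n\mathbf P[T\ge n]\le\Big(1+\frac\lambda{\lfloor x\rfloor}\Big)M'(x)\le3M'(x).\qquad∎$$

**Lemma 17.** *There is an absolute constant $\lambda_0$ with the following property. If $\lambda>\lambda_0$ and $\lambda g(\lambda)\ge1/3$, and $N\sim\operatorname{Poi}(\lambda)$ is independent of $T$, then*
$$\mathbf P[N+3\le2\lambda,\ N+3<T]\ge\frac1{100\lambda}.$$

*Proof.* For $\lambda\ge12$ and $j\ge\lambda/2$,
$$\frac{\mathbf P[N=j-3]}{\mathbf P[N=j]}=\frac{j(j-1)(j-2)}{\lambda^3}\ge\frac1{27}.$$
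By (2), $N$ lies outside $[\lambda/2,2\lambda]$ with probability at most $2e^{-\lambda/8}$. Summing over $j$ in this interval shows that the probability in the lemma is at least $(g(\lambda)-2e^{-\lambda/8})/27$. This exceeds $1/(100\lambda)$ for large $\lambda$. ∎
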